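\documentclass[twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\uh}{\upharpoonright}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\cone}[1]{\mathcal{D}({\leq}\,#1)}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Set}{\operatorname{Set}}

\title{Rigidity and Biinterpretability below a Generic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lower cone of a Turing degree $\dg a$ is the partial order $\cone{\dg a}$ of the degrees below $\dg a$. We prove that the lower cone of every $3$-generic degree is rigid. We also prove that if each of $\dg a$ and $\dg b$ is bounded by a $4$-generic degree, then their lower cones are isomorphic only when $\dg a = \dg b$. For nonzero such $\dg a$, the order $\cone{\dg a}$ is biinterpretable, without parameters, with the $\omega$-model of the sets recursive in $\dg a$. Thus the local forms of the rigidity and biinterpretability conjectures hold for comeager many lower cones. As a corollary, relative $\Sigma^0_n$ definability and the generalized ${\rm low}_n$ classes are first-order definable in these cones.
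\end{abstract}

\maketitle

\section{Introduction}

Ever since Jockusch's paper \cite{Jockusch}, a main aim in the study of Cohen generics has been to understand the partial order $\cone{\dg g}$ of the Turing degrees below a generic degree $\dg g$. An argument of Martin shows that each nonzero degree in this cone bounds a generic (see \cite{Jockusch}). Yet the cone also contains degrees which behave very differently from generics. Jockusch showed that $\dg g$ is recursively enumerable in a strictly smaller degree. Wang \cite{Wang}, settling two conjectures of Jockusch, showed that every $n$-generic set is properly $\Sigma^0_n$ in some set which it computes, and that every $(n+1)$-generic bounds a degree in $GL_{n+1} - GL_n$. These theorems describe the cone with the help of the jump and the arithmetical hierarchy. One would like to know how much of this information is held by the ordering alone. Does the order distinguish any two degrees in the cone? Does it determine $\dg g$? Which relations does it define?

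There are partial answers. Greenberg and Montalb\'an \cite{GM} interpreted true arithmetic in $\cone{\dg g}$ for $2$-generic $\dg g$. Shore \cite{Shore.generic} showed that all arithmetically generic degrees have elementarily equivalent lower cones, and that no finite level of genericity is enough for this. The coding methods behind such results recover a degree from its lower cone only up to double jump. The same barrier is met below $\dg 0'$, where one has biinterpretability up to double jump (Shore \cite{Shore.biint}) and biinterpretability with parameters (Slaman and Soskova \cite{SS}). For the structure $\D$ of all degrees, Slaman and Woodin \cite{SW.2005} proved that every automorphism has an arithmetical representation and that biinterpretability is equivalent to rigidity. The rigidity of $\D$ was recently deduced from their representation theorem in \cite{OpenAI}. This does not settle the matter for $\cone{\dg g}$. That ideal is countable and omits $\dg 0'$, and an automorphism of it comes with neither an extension to $\D$ nor a representation on a comeager set.

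In this article we answer all three questions. In \S\ref{s:main} we prove that $\cone{\dg g}$ is rigid for every $3$-generic $\dg g$, and that among the degrees bounded by $4$-generics the lower cone determines the degree. In \S\ref{s:biint} we prove biinterpretability without parameters for these cones. Some consequences and open questions are collected in \S\ref{s:remarks}.

The main new ingredient is a splitting theorem which removes the double jump barrier. Each nonzero degree below $\dg g$ is the join of two generic degrees $\dg h$ such that everything below both $\dg g$ and $\dg h''$ is already below $\dg h$. Its proof refines Martin's argument. We combine it with the effective successor coding of \cite{Shore.1981, NSS, Shore.2007}. To compare the cones of two different generics we also borrow the central idea of \cite{OpenAI}, which is to read a real number off the step frequencies of a bounded walk. Here the walk has to be built from finitely many values of the isomorphism. It therefore needs an oracle from outside the cone, which we must then eliminate.

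We fix some terminology. Sets are identified with elements of $2^\omega$, boldface letters denote the degrees of the corresponding sets, and $\sd$ is addition modulo $2$, of sets or of strings of equal length. A \emph{$Z$-recursive functional} is a total $Z$-recursive map $\Phi: 2^{<\omega} \to 2^{<\omega}$ which preserves $\subseteq$. We put $\Phi(X) = \bigcup_n \Phi(X \uh n)$ and call $\Phi(X)$ \emph{total} if it is infinite. So $Y \leq_T X \oplus Z$ if and only if $Y = \Phi(X)$ for such a $\Phi$. A set $G$ \emph{meets} $W \subseteq 2^{<\omega}$ if some initial segment of $G$ is in $W$, and \emph{avoids} $W$ if some initial segment of $G$ has no extension in $W$. It is \emph{generic over $Z$} if it meets or avoids every $Z$-r.e.\ set, and \emph{$n$-generic} if it is generic over $\emptyset^{(n-1)}$. A sequence of sets is generic if its join is. We use the following standard facts.
\begin{itemize}
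\item[(G1)] A pair $(U,V)$ is generic over $Z$ if and only if $U$ is generic over $Z$ and $V$ is generic over $Z \oplus U$ (see \cite{Yu}). Recursive homeomorphisms preserve genericity over $Z$.
\item[(G2)] If $G$ is $n$-generic then $G^{(m)} \equiv_T G \oplus \emptyset^{(m)}$ for $m \leq n$ (\cite[Lemma 2.6]{Jockusch}).
\item[(G3)] If $V$ is generic over $Y$ and $Z \leq_T Y$, then every set recursive in both $Y$ and $Z \oplus V$ is recursive in $Z$.
\item[(G4)] If $G$ is generic over $Z'$ and has a $\Pi^0_2(Z)$ property, then so does every point generic over $Z$ in some neighborhood of $G$.
\end{itemize}
For (G3), let $D = \Phi(V) \leq_T Y$ with $\Phi$ recursive in $Z$. Then $V$ avoids the strings whose images are incompatible with $D$, so all computations above some initial segment of $V$ are correct. For (G4), write the property as $\bigcap_n O_n$ with the $O_n$ uniformly effectively open in $Z$. The union of the basic open sets which miss some $O_n$ is effectively open in $Z'$ and omits $G$, so it is disjoint from a neighborhood of $G$. Each $O_n$ is dense in that neighborhood and therefore contains all its points generic over $Z$.

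For more on the degrees below generics, see \cite{Jockusch} and \cite{BDL}.

\section{The Main Theorem}\label{s:main}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $\pi: \cone{\dg a} \to \cone{\dg b}$ be an isomorphism of partial orders. Suppose that
\begin{enumerate}
\item some $3$-generic degree bounds both $\dg a$ and $\dg b$, or
\item each of $\dg a$ and $\dg b$ is bounded by a $4$-generic degree.
\end{enumerate}
Then $\dg a = \dg b$ and $\pi$ is the identity.
\end{theorem}

For $H \leq_T G$, we say that $H$ is \emph{closed in $G$} if every set recursive in both $G$ and $H''$ is recursive in $H$. For instance, a set in which $G$ is properly $\Sigma^0_1$ or properly $\Sigma^0_2$ is not closed in $G$. We derive the theorem from three statements.
\begin{itemize}
\item[(A1)] If $n \geq 3$, $G$ is $n$-generic and $\emptyset <_T A \leq_T G$, then $A \equiv_T H_0 \oplus H_1$ for some $n$-generic sets $H_0$ and $H_1$ which are closed in $G$.
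\item[(A2)] If $A$ is recursive in a $3$-generic and $\cone{\dg a} \cong \cone{\dg b}$, then $A \leq_T B''$.
\item[(A3)] If $H$ is $4$-generic, $B$ is recursive in a $4$-generic and $\cone{\dg h} \cong \cone{\dg b}$, then $H \leq_T B$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main} from (A1--3)]
Note that $\pi$ preserves $\dg 0$, joins and existing meets, and that it maps $\cone{\dg x}$ onto $\cone{\pi(\dg x)}$ for each $\dg x \leq \dg a$. Let $\dg 0 < \dg x \leq \dg a$. Apply (A1) to the given generic $G$ above $\dg a$, and write $\dg x = \dg h_0 \vee \dg h_1$.

In case (1) we have $\pi(\dg h_i) \leq \dg g$. So (A2), applied to $\pi^{-1}$, gives $\pi(\dg h_i) \leq \dg h_i''$. As $H_i$ is closed in $G$, it follows that $\pi(\dg h_i) \leq \dg h_i$. Hence $\pi(\dg x) \leq \dg x$. In case (2), (A3) gives $\dg h_i \leq \pi(\dg h_i)$, and hence $\dg x \leq \pi(\dg x)$. In either case the same argument applies to $\pi^{-1}$ and the degree $\pi(\dg x)$, and it yields the opposite inequality.
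\end{proof}

\subsection{Open images}

Tuples of strings are ordered coordinatewise. A tuple $\Theta = (\Theta_i: i < k)$ of recursive functionals is \emph{open along $G$} if there is an r.e.\ set $P$ of strings, containing arbitrarily long initial segments of $G$, such that
\begin{equation}\label{eq:open}
\text{if } \sigma \in P \text{ and } \vec\tau \supseteq \Theta(\sigma), \text{ then } \Theta(\sigma') \supseteq \vec\tau \text{ for some } \sigma' \supseteq \sigma.
\end{equation}
In this case we call $\Theta(G)$ an \emph{open image} of $G$.

\begin{lemma}\label{lem:open}
Let $G$ be generic over $Z$ and let $\Theta$ be open along $G$.
\begin{enumerate}
\item $\Theta(G)$ is total and generic over $Z$.
\item If $k = 1$ and $H = \Theta(G)$, then every set recursive in both $G$ and $H \oplus Z$ is recursive in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a $Z$-r.e.\ set $W$ of $k$-tuples of strings, let $W^*$ consist of those $\sigma$ such that $\Theta(\sigma)$ extends a member of $W$. If $G$ does not meet $W^*$, then some $\sigma \subset G$ in $P$ has no extension in $W^*$. By \eqref{eq:open}, $\Theta(\sigma)$ then has no extension in $W$. Taking for $W$ the tuples whose entries are all longer than $n$, we see that $\Theta(G)$ is total. Arbitrary $W$ gives genericity.

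(2) Let $D = \Phi(G) = \Xi(H)$, where $\Phi$ is recursive and $\Xi$ is $Z$-recursive. The strings $\sigma$ for which $\Phi(\sigma)$ and $\Xi(\Theta(\sigma))$ are incompatible form a $Z$-recursive set which $G$ does not meet. Fix $\sigma_1 \subset G$ with no extension in this set. To compute $D(n)$ from $H$, search for $\sigma \in P$ such that
$$
\sigma \supseteq \sigma_1, \qquad \Theta(\sigma) \subset H, \qquad |\Phi(\sigma)| > n,
$$
and output $\Phi(\sigma)(n)$. The search ends, since a suitable initial segment of $G$ qualifies. To see that the output is correct, choose $\tau \subset H$ with $\tau \supseteq \Theta(\sigma)$ and $|\Xi(\tau)| > n$. By \eqref{eq:open} there is $\sigma' \supseteq \sigma$ with $\Theta(\sigma') \supseteq \tau$. As $\sigma' \supseteq \sigma_1$, we get $\Phi(\sigma)(n) = \Xi(\tau)(n) = D(n)$.
\end{proof}

The next lemma supplies open images. Only the case $k = 1$ is needed for (A1), and the general case is used in \S\ref{s:biint}.

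\begin{lemma}\label{lem:split}
Let $G$ be $2$-generic and let $A_0, \ldots, A_{k-1} \leq_T G$ be nonrecursive sets, not necessarily distinct. There are sets $H_i \leq_T A_i$ such that both $(H_i: i < k)$ and $(H_i \sd A_i: i < k)$ are open images of $G$.
\end{lemma}

Given this, (A1) follows. Apply Lemma \ref{lem:split} to $A$ to obtain $H_0 \leq_T A$, and let $H_1 = H_0 \sd A$. Then $A \equiv_T H_0 \oplus H_1$. Each $H_i$ is $n$-generic by Lemma \ref{lem:open}(1), so $H_i'' \equiv_T H_i \oplus \emptyset''$. By Lemma \ref{lem:open}(2) with $Z = \emptyset''$, each $H_i$ is closed in $G$.

\subsection{The construction}

We now prove Lemma \ref{lem:split}. Write $A_i = \Psi_i(G)$ with $\Psi_i$ recursive. The strings which do not have two extensions with incompatible $\Psi_i$-images form a $\Pi^0_1$ set. As $A_i$ is nonrecursive, $G$ does not meet this set. So we can fix $\sigma_0 \subset G$ such that, for every $i$, every extension of $\sigma_0$ has two extensions with incompatible $\Psi_i$-images. Until the end of the proof, $\sigma$, $\sigma'$ and $\eta$ range over extensions of $\sigma_0$. The choice of $\sigma_0$ has two consequences.
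\begin{itemize}
\item[(S1)] Uniformly in $\sigma$, there is a recursive set $X_\sigma \supset \sigma$ such that every $\Psi_i(X_\sigma)$ is total.
\item[(S2)] Given $\sigma$ and finitely many recursive sets, we can effectively find $\sigma' \supseteq \sigma$ such that no $\Psi_i(\sigma')$ is an initial segment of any of these sets.
\end{itemize}
For (S2), treat one index $i$ and one set at a time, noting that two incompatible strings cannot both be initial segments of that set.

We enumerate a set $P$. For each $i$ we also \emph{$i$-mark} certain strings $\rho$, and give each of them a \emph{value}, which is a string no longer than $\rho$. For any string $\alpha$, let $\theta^0_i(\alpha)$ be the value of the longest $i$-marked initial segment of $\alpha$, or the empty string if there is none. Let
$$
\theta^1_i(\alpha) = \theta^0_i(\alpha) \sd (\alpha \uh |\theta^0_i(\alpha)|), \qquad \Theta^e = (\theta^e_i \circ \Psi_i: i < k) \quad (e < 2).
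$$
The requirements are
\begin{align*}
R(\eta)&: \text{ some extension of } \eta \text{ is in } P,\\
O(\sigma,e,\vec\tau)&: \text{ if } \sigma \in P \text{ and } \vec\tau \supseteq \Theta^e(\sigma), \text{ then } \Theta^e(\sigma') \supseteq \vec\tau \text{ for some } \sigma' \supseteq \sigma.
\end{align*}
Each stage is devoted to one requirement, and each requirement receives infinitely many stages. At stage $s$, let $l$ exceed $s$, the lengths of all strings marked so far, and the lengths of the strings mentioned in the current requirement.

(1) \emph{An $R(\eta)$-stage.} Choose $\sigma \supseteq \eta$ with $|\Psi_i(\sigma)| > l$ for all $i$. Put $\sigma$ into $P$ and declare the sets $\Psi_i(X_\sigma)$, $i < k$, to be \emph{protected}.

(2) \emph{An $O(\sigma,e,\vec\tau)$-stage.} Act only if, at this point, $\sigma \in P$ and $\vec\tau \supseteq \Theta^e(\sigma)$. Take an initial segment of $X_\sigma$ which extends $\sigma$ and whose $\Psi_i$-images are all longer than $l$. By (S2), extend it to $\sigma'$ so that none of the strings $\rho_i = \Psi_i(\sigma')$ is an initial segment of a protected set. For each $i$, $i$-mark $\rho_i$. Give it the value $\tau_i$ if $e = 0$, and the value $\tau_i \sd (\rho_i \uh |\tau_i|)$ if $e = 1$.

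\subsection{The verification}

A string marked at stage $s$ is longer than $s$ and longer than all strings marked earlier. So the maps $\theta^e_i$ are recursive, and a marked string never acquires new marked initial segments.

When $\sigma$ enters $P$, the string $\Psi_i(\sigma)$ is longer than all marked strings. Afterwards no initial segment of $\Psi_i(X_\sigma)$ is ever marked. Hence $\Theta^e(\sigma)$ is final from then on, and every $i$-marked initial segment of $\Psi_i(X_\sigma)$ is an initial segment of $\Psi_i(\sigma)$.

Suppose that we act at an $O(\sigma,e,\vec\tau)$-stage. Since $\rho_i \uh l \subset \Psi_i(X_\sigma)$, the $i$-marked proper initial segments of $\rho_i$ are exactly the $i$-marked initial segments of $\Psi_i(\sigma)$. For both values of $e$, the assumption $\tau_i \supseteq \theta^e_i(\Psi_i(\sigma))$ implies that the value given to $\rho_i$ extends $\theta^0_i(\Psi_i(\sigma))$. So $\theta^0_i$ preserves $\subseteq$, and therefore so does $\theta^1_i$. Moreover $\Theta^e(\sigma') = \vec\tau$. Thus all requirements are met.

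By the $R$-requirements, the members of $P$ longer than $n$ form an r.e.\ set which is dense below $\sigma_0$. So $G$ has arbitrarily long initial segments in $P$, and $\Theta^0$ and $\Theta^1$ are open along $G$. Let $H_i = \theta^0_i(A_i)$. This is total by Lemma \ref{lem:open}(1), it is recursive in $A_i$, and $\theta^1_i(A_i) = H_i \sd A_i$. This proves Lemma \ref{lem:split} and (A1).

\subsection{Proving (A2)}

We use a form of the coding in \cite{Shore.1981, NSS, Shore.2007}. A \emph{code} for $S \subseteq \omega$ consists of degrees $\dg d_n$ ($n \in \omega$) and $\dg e_0, \dg e_1, \dg f_0, \dg f_1, \dg p, \dg q, \dg c$ such that, for every $n$,
\begin{itemize}
\item[(C1)] $\dg d_{n+1} = (\dg d_n \vee \dg e_i) \wedge \dg f_i$, where $i = n \bmod 2$;
\item[(C2)] $\dg q \leq \dg d_n \vee \dg p$ and $\dg q \not\leq \dg p$;
\item[(C3)] $\dg d_n \leq \dg c$ if $n \in S$, and $\dg d_n \wedge \dg c = \dg 0$ if $n \notin S$.
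\end{itemize}
By (C2) each $\dg d_n$ is nonzero, so $S = \{n: \dg d_n \leq \dg c\}$. The code is \emph{below $\dg b$} if all its degrees are. An isomorphism between lower cones carries codes for $S$ to codes for $S$.

\begin{lemma}\label{lem:code}
\begin{enumerate}
\item If $S$ has a code below $\dg b$, then $S$ is $\Sigma^0_3$ in $B$.
\item If $(Q, D_0, D_1, \ldots)$ is generic over $S$, then $S$ has a code below the degree of $S \oplus Q \oplus \bigoplus_n D_n$ in which $\dg d_n = \deg D_n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that $n \in S$ if and only if there are $\dg x_0, \ldots, \dg x_n \leq \dg b$ such that
$$
\dg x_0 \leq \dg d_0, \qquad \dg x_n \leq \dg c, \qquad \dg q \leq \dg x_n \vee \dg p,
$$
and $\dg x_{j+1}$ is below both $\dg x_j \vee \dg e_{j \bmod 2}$ and $\dg f_{j \bmod 2}$ for all $j < n$. If $n \in S$, take $\dg x_j = \dg d_j$. Conversely, (C1) gives $\dg x_j \leq \dg d_j$ by induction. If $n \notin S$, then $\dg x_n = \dg 0$ by (C3), so $\dg q \leq \dg p$, contrary to (C2).

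Represent degrees below $\dg b$ by indices of $B$-recursive sets. The condition above asserts that there is a finite sequence of indices of total reductions satisfying certain Turing reducibilities. No non-reducibility occurs in it, and it mentions only eight fixed degrees. So it is $\Sigma^0_3$ in $B$, uniformly in $n$.

(2) For $i < 2$ let
$$
E_i = \bigoplus_n (D_{2n+i} \sd D_{2n+i+1}), \qquad F_i = \bigoplus_n D_{2n+i+1}.
$$
Let $P = \bigoplus_n (D_n \sd Q)$ and $C = \bigoplus_n C_n$, where $C_n = D_n$ if $n \in S$ and $C_n = \emptyset$ otherwise.

The map $(D_i, D_{i+1}, \ldots) \mapsto (F_i, E_i)$ is a recursive homeomorphism, so $E_i$ is generic over $F_i$. If $i = n \bmod 2$, then $D_n \oplus E_i \equiv_T D_{n+1} \oplus E_i$ and $D_{n+1} \leq_T F_i$. So (C1) follows from (G3). Similarly $Q$ is generic over $P$, which gives (C2). Finally, if $n \notin S$ then $C \leq_T S \oplus \bigoplus_{m \neq n} D_m$, and $D_n$ is generic over this join. So (C3) follows from (G3).
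\end{proof}

Suppose that $H = S \oplus U$ is $1$-generic and $\cone{\dg h} \cong \cone{\dg b}$. Splitting $U$ into columns, we see from Lemma \ref{lem:code}(2) that $S \oplus \overline{S}$ has a code below $\dg h$, and hence one below $\dg b$. By Lemma \ref{lem:code}(1), $S \leq_T B''$. By symmetry $U \leq_T B''$, so $H \leq_T B''$. Now (A2) follows by applying this to the two generics which (A1) provides for a nonrecursive $A$.

\subsection{Proving (A3): a bounded walk}

Here it is convenient to work on the real line. A non-dyadic real in $(0,1)$ is identified with its binary expansion, and $[\tau]$ is the open dyadic interval determined by a string $\tau$. A point of $\mathbb{R}^d$ is generic over $Z$ if it lies on the boundary of no set which is effectively open in $Z$. On $(0,1)^d$ this agrees with genericity of the tuple of expansions. It is preserved by projections and by recursive homeomorphisms of $\mathbb{R}^d$, and (G4) holds with the same proof.

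Fix an isomorphism $\pi: \cone{\dg h} \to \cone{\dg b}$, where $H$ is $4$-generic and $B \leq_T K$ for a $4$-generic $K$. Write $H = X_0 \oplus X_1 \oplus X_2$, and let $x, s, t \in (0,1/2)$ be the reals whose expansions are $0X_0$, $0X_1$ and $0X_2$. We shall prove that $t \leq_T B$. Since the three columns can be permuted, this gives (A3).

Each real $z$ among $x, s, t, x+s, x+ts$ is $4$-generic and recursive in $H$. By (A2) and (G2), $\pi(\deg z)$ is recursive in $z \oplus \emptyset''$. So there are $\emptyset''$-recursive functionals $\Gamma, \Delta, \Upsilon, \Gamma_0, \Gamma_1$ such that
$$
\Gamma(x), \quad \Delta(s), \quad \Upsilon(t), \quad \Gamma_0(x+s), \quad \Gamma_1(x+ts)
$$
belong to the $\pi$-images of the degrees of their arguments. In particular they are all recursive in $B$. For $i < 2$, each of $x$ and $x + t^i s$ is recursive in the other together with $s$ and $t$. As $\pi$ preserves joins, there are recursive functionals $\Phi_i$ and $\Psi_i$ such that the following hold at $(z,r) = (x,s)$:
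\begin{align}
\Gamma_i(z + t^i r) &= \Phi_i\bigl(\Upsilon(t) \oplus \Gamma(z) \oplus \Delta(r)\bigr), \label{eq:add}\\
\Gamma(z) &= \Psi_i\bigl(\Upsilon(t) \oplus \Gamma_i(z + t^i r) \oplus \Delta(r)\bigr). \label{eq:sub}
\end{align}
That all the terms are total and these equations hold is a $\Pi^0_2(\emptyset'')$ property of the point $(z,r,t)$. By (G4) there are open intervals $I \ni x$ and $J \ni s$, contained in $(0,1/2)$, such that
\begin{equation}\label{eq:box}
\parbox{0.82\textwidth}{whenever $z \in I$, $r \in J$ and $(z,r,t)$ is $4$-generic, all terms in \eqref{eq:add} and \eqref{eq:sub} are total and both equations hold for $i < 2$.}
\end{equation}
By (G1), it follows that $\Gamma$ is total on a dense subset of $I$ and $\Delta$ is total on a dense subset of $J$.

\begin{lemma}\label{lem:nonconstant}
If $[\tau] \subseteq I$, then $\Gamma(\tau')$ is incompatible with $\Gamma(x)$ for some $\tau' \supseteq \tau$. The same holds for $J$, $\Delta$ and $s$.
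\end{lemma}

\begin{proof}
Otherwise the strings $\Gamma(\tau')$, $\tau' \supseteq \tau$, are initial segments of $\Gamma(x)$ of unbounded length. Then $\Gamma(x) \leq_T \emptyset''$. Since also $\Gamma(x) \leq_T K$, (G3) shows that $\Gamma(x)$ is recursive. This is impossible, as $\pi(\deg x) \neq \dg 0$. The proof for $\Delta$ is the same.
\end{proof}

By the lemma we can fix a string $\mu \subset \Gamma(x)$ and open intervals $I_-, I_0, I_+ \subseteq I$ as follows. The interval $I_0$ contains $x$, and $\Gamma(z) \supseteq \mu$ for non-dyadic $z \in I_0$. The intervals $I_-$ and $I_+$ lie to the left and to the right of $x$, and $\Gamma(z)$ is incompatible with $\mu$ for non-dyadic $z \in I_- \cup I_+$. Choose $\eta > 0$ smaller than the lengths of $I_-$ and $I_+$ with $(x-\eta, x+\eta) \subseteq I_0$. Then choose $\sigma \subset s$ with $[\sigma] \subseteq J \cap (s-\eta, s+\eta)$.

Call a real $r$ \emph{admissible} if $r \in [\sigma]$ and $(x,s,t,r)$ is $4$-generic. By (G1) the admissible reals are dense in $[\sigma]$. We do not claim that any of them is recursive in $H$. The next lemma adapts the recovery procedure of \cite{OpenAI}.

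\begin{lemma}\label{lem:walk}
There is a single oracle machine $M$ such that, for every admissible $r$ and every $N \geq 1$, $M$ halts on input $N$ with oracle $B \oplus \Delta(r)$ and outputs a number $p$ with
$$
\left| \frac{p}{N} - \frac{t}{1+t} \right| < \frac{1}{N|s-r|}.
$$
\end{lemma}

\begin{proof}
Let $\delta = s - r$, so that $0 < |\delta| < \eta$. Define $z_0 = x$ and
$$
z_{j+1} = \begin{cases} z_j + \delta & \text{if } \Gamma(z_j) \supseteq \mu,\\ z_j - t\delta & \text{otherwise.} \end{cases}
$$
Each $z_j$ has the form $x + (p - qt)(s-r)$ with $p, q \in \omega$. For fixed $p$ and $q$, replacing $x$ by this expression is a recursive homeomorphism of $\mathbb{R}^4$. So $(z_j,s,t)$ and $(z_j,r,t)$ are $4$-generic.

We claim that every $z_j$ is in $I$. Suppose that $\delta > 0$, and write $I_+ = (a,b)$. We show by induction that $z_j \in (x-\eta, b)$, an interval contained in $I$. If $\Gamma(z_j) \supseteq \mu$, then $z_j \notin I_+$. So $z_j \leq a$ and $z_j < z_{j+1} < a + \eta < b$. Otherwise $z_j \notin I_0$, so $z_j \geq x + \eta$ and $x < z_{j+1} < z_j$. If $\delta < 0$, the mirror image of this argument applies, with $I_-$ in place of $I_+$.

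Thus \eqref{eq:box} applies to all the pairs $(z_j,s)$ and $(z_j,r)$. In the first case of the definition we have $z_j + s = z_{j+1} + r$, and so
$$
\Gamma(z_{j+1}) = \Psi_0\Bigl(\Upsilon(t) \oplus \Phi_0\bigl(\Upsilon(t) \oplus \Gamma(z_j) \oplus \Delta(s)\bigr) \oplus \Delta(r)\Bigr).
$$
In the second case we have $z_j + tr = z_{j+1} + ts$, and so
$$
\Gamma(z_{j+1}) = \Psi_1\Bigl(\Upsilon(t) \oplus \Phi_1\bigl(\Upsilon(t) \oplus \Gamma(z_j) \oplus \Delta(r)\bigr) \oplus \Delta(s)\Bigr).
$$
Which case applies can be read from $\Gamma(z_j)$. The sets $\Upsilon(t)$, $\Gamma(x)$ and $\Delta(s)$ are recursive in $B$. Hence the sequence $(\Gamma(z_j): j \in \omega)$ is uniformly recursive in $B \oplus \Delta(r)$, by a procedure which does not depend on $r$.

Let $M$ output the number $p$ of those $j < N$ for which the first case applies. Then $z_N - x = (p(1+t) - Nt)\delta$. As $|z_N - x| < 1$, the inequality follows.
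\end{proof}

\subsection{Proving (A3): removing the auxiliary oracle}

It remains to run $M$ without $\Delta(r)$. The functional $\Delta$ is only $\emptyset''$-recursive. However, because $\Delta(s)$ is recursive in a generic, the values of $\Delta$ near $s$ can be enumerated without an oracle, in the following sense.

\begin{lemma}\label{lem:range}
There are an r.e.\ set $W$ of strings and a string $\sigma_1$ with $\sigma \subseteq \sigma_1 \subset s$ such that
\begin{enumerate}
\item every member of $W$ is an initial segment of $\Delta(\tau)$ for some $\tau \supseteq \sigma$;
\item $\Delta(\tau) \in W$ for every $\tau \supseteq \sigma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta(s) = \Lambda(K)$ with $\Lambda$ recursive. By (A2) and (G2),
$$
s \leq_T \Delta(s)'' \leq_T K'' \equiv_T K \oplus \emptyset''.
$$
So $s = \Xi(K)$ for a $\emptyset''$-recursive functional $\Xi$. By (G4) there is $\kappa \subset K$ such that $\Xi(\kappa) \supseteq \sigma$ and, for every $4$-generic $K^* \supset \kappa$, the sets $\Xi(K^*)$ and $\Lambda(K^*)$ are total and
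$$
\Delta(\Xi(K^*)) = \Lambda(K^*).
$$
Let $W$ consist of all initial segments of the strings $\Lambda(\kappa')$ with $\kappa' \supseteq \kappa$. Any such $\kappa'$ extends to a $4$-generic $K^*$, and then $\Lambda(\kappa') \subset \Delta(\Xi(K^*))$ and $\sigma \subset \Xi(K^*)$. This proves (1).

Let $V$ consist of all initial segments of the strings $\Xi(\kappa')$ with $\kappa' \supseteq \kappa$. Then $V \leq_T \emptyset'''$, and $V$ contains every initial segment of $s$. As $s$ is $4$-generic, it avoids the complement of $V$. So there is $\sigma_1 \subset s$ extending $\sigma$ whose extensions all lie in $V$. If $\tau \supseteq \sigma_1$, then $\tau \subset \Xi(K^*)$ for some $4$-generic $K^* \supset \kappa$. Hence $\Delta(\tau) \subset \Lambda(K^*)$, which proves (2).
\end{proof}

By Lemma \ref{lem:nonconstant}, fix $\tau \supseteq \sigma_1$ such that $\rho = \Delta(\tau)$ is incompatible with $\Delta(s)$. Since $\rho$ is incompatible with $\Delta(s \uh n)$ for some $n$, there is a rational $\varepsilon > 0$ such that $|s - r| \geq \varepsilon$ whenever $\Delta(r) \supseteq \rho$.

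Consider the following $B$-recursive procedure. On input $N$, search for $\rho' \in W$ with $\rho' \supseteq \rho$ such that $M$ halts on $N$ with oracle $B \oplus \rho'$, asking no question about the second component beyond $\rho'$. Return the output $p$ of this computation.

The search succeeds. Indeed, take an admissible $r \in [\tau]$. Then $M$ halts with oracle $B \oplus \Delta(r)$, and by Lemma \ref{lem:range}(2) we may take $\rho' = \Delta(r \uh n)$ for any large $n$. Now let $\rho'$ be whichever string the search finds. By Lemma \ref{lem:range}(1), $\rho' \subseteq \Delta(\tau')$ for some $\tau' \supseteq \sigma$. Take an admissible $r \in [\tau']$. Then $\rho \subseteq \rho' \subset \Delta(r)$, so the computation found is that of $M$ with oracle $B \oplus \Delta(r)$. By Lemma \ref{lem:walk},
$$
\left| \frac{p}{N} - \frac{t}{1+t} \right| < \frac{1}{N\varepsilon}.
$$
So $B$ computes $t/(1+t)$ to any desired precision, and $t \leq_T B$. This proves (A3) and completes the proof of Theorem \ref{thm:main}.

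\section{Biinterpretability}\label{s:biint}

For a degree $\dg a$, let $\N_{\dg a}$ be the two-sorted structure
$$
(\omega, \{X: \deg X \leq \dg a\}; +, \times, \in).
$$
It interprets $\cone{\dg a}$ in the obvious way, as its sets modulo $\equiv_T$.

\begin{theorem}\label{thm:biint}
There are fixed formulas without parameters which, for every nonzero $\dg a$ bounded by a $4$-generic degree, interpret $\N_{\dg a}$ in $\cone{\dg a}$ and define the map sending each interpreted set $X$ to $\deg X$. Hence $\cone{\dg a}$ and $\N_{\dg a}$ are biinterpretable without parameters.
\end{theorem}

Fix a $4$-generic $G$ and a nonrecursive $A \leq_T G$. In this section all degrees under discussion are below $\dg a$ unless stated otherwise, and definability refers to $\cone{\dg a}$. None of the formulas will depend on $\dg a$. We first interpret arithmetic, following the pattern of \cite{NSS, GM}. Then we use (A1) and Theorem \ref{thm:main} to recognize the degree of a coded set.

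\subsection{Coding antichains}

Let $\Set(\dg c, \dg p, \dg q)$ be the set of minimal elements among those $\dg x \leq \dg c$ for which $\dg x \vee \dg p$ and $\dg x \vee \dg q$ have a common lower bound which is not below $\dg x$. The following is the coding lemma of Slaman and Woodin \cite{SW.1986}; see also \cite{GM}. We include a proof of the version that we need.

\begin{lemma}\label{lem:SW}
Let $(C_i: i < N)$, where $N \leq \omega$, be uniformly recursive in $C$ and pairwise Turing incomparable. If $V$ is generic over $C'$, then there are $P, Q \leq_T C \oplus V$ with $\Set(\dg c, \dg p, \dg q) = \{\dg c_i: i < N\}$.
\end{lemma}

\begin{proof}
Replace each $C_i$ by the set of codes of its initial segments. Then $C_i$ is infinite, and any oracle which enumerates an infinite subset of $C_i$ computes $C_i$. A \emph{$k$-position} is a number $\langle i,m \rangle$ with $i < \min\{k,N\}$ and $m \in C_i$. A \emph{condition} is a triple $(\alpha,\beta,k)$, where $\alpha$ and $\beta$ are strings of equal length. It is extended by $(\alpha',\beta',k')$ if $\alpha' \supseteq \alpha$, $\beta' \supseteq \beta$, $k' \geq k$, and $\alpha'$ and $\beta'$ agree at all $k$-positions in $[|\alpha|, |\alpha'|)$.

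Read $V$ as a sequence of numbers, namely the lengths of its blocks of zeros. At each step, pass to the extension of the current condition which is indexed by the next number in a $C$-recursive list of all its extensions. This gives a $C \oplus V$-recursive sequence of conditions which meets or avoids every $\Sigma^0_2(C)$ set of conditions. Let $P$ and $Q$ be the unions of the first and of the second coordinates.

The set $\{m \in C_i: \langle i,m \rangle \in P\}$ differs only finitely from the set defined in the same way from $Q$. So it is recursive in both $C_i \oplus P$ and $C_i \oplus Q$. By density it differs from every $C$-recursive set. Therefore it suffices to prove the following: if $X \leq_T C$ computes no $C_i$, and $D = \Phi(P) = \Psi(Q)$ for $X$-recursive functionals $\Phi$ and $\Psi$, then $D \leq_T X$.

By genericity, some condition $(\alpha,\beta,k)$ in the sequence has two properties. No extension of it makes the values of $\Phi$ and $\Psi$ incompatible, and every extension of it can be further extended to make both values arbitrarily long. Call $j$ \emph{critical} if there are $\alpha_0, \alpha_1 \supseteq \alpha$ of equal length, differing only at $j$, with $\Phi(\alpha_0)$ and $\Phi(\alpha_1)$ incompatible.

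Every critical $j$ is a $k$-position. Suppose not, and let $\beta_0$ be $\beta$ followed by the bits of $\alpha_0$ beyond $\alpha$. Extend $(\alpha_0,\beta_0,k)$ to $(\alpha_0 u, \beta_0 v, k')$ so that $\Psi(\beta_0 v)$ is longer than both $\Phi(\alpha_0)$ and $\Phi(\alpha_1)$. Then $(\alpha_1 u, \beta_0 v, k')$ also extends $(\alpha,\beta,k)$, and one of these two conditions makes $\Phi$ and $\Psi$ incompatible, a contradiction.

The critical numbers form an $X$-r.e.\ set. Since $X$ computes no $C_i$, this set is finite. Choose $\alpha^* \subset P$ which extends $\alpha$ and is longer than every critical number. Suppose that two extensions of $\alpha^*$, which we may take to be of equal length, have $\Phi$-images which disagree at $n$. Join them by a sequence $w_0, \ldots, w_l$ of extensions of $\alpha^*$ in which neighbors differ in one bit. Every string extending $\alpha$ is the first coordinate of an extension of $(\alpha,\beta,k)$. So in $l+1$ steps we can find a single string $u$ with $|\Phi(w_j u)| > n$ for all $j \leq l$. Two neighbors then give different values at $n$, which produces a critical number $\geq |\alpha^*|$. Thus no two extensions of $\alpha^*$ have incompatible images, and $D \leq_T X$.
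\end{proof}

If $(C,V)$ is $4$-generic, then $V$ is generic over $C'$ by (G1) and (G2). We only apply the lemma in this situation.

\subsection{Interpreting arithmetic}

A \emph{ruler} is a pair of triples of degrees defining sets $L$ and $L'$, by means of $\Set$, such that
\begin{itemize}
\item[(R1)] $L$ consists of nonzero degrees, any two distinct ones having meet $\dg 0$;
\item[(R2)] the relation $\dg x \preceq \dg y$, defined by ``every member of $L'$ above $\dg y$ is above $\dg x$'', is a linear order on $L$ with a least element, in which every element has an immediate successor.
\end{itemize}
These are first-order conditions. We refer to a ruler by its domain $L$, and call it \emph{standard} if its order type is $\omega$.

Suppose that $((D_n)_n, (D_n^*)_n, V)$ is $4$-generic and recursive in $A$. Such sets exist by (A1). Apply Lemma \ref{lem:SW} to the antichains
$$
L = \{\dg d_n: n \in \omega\}, \qquad L' = \{\dg d_n^* \vee \dg d_0 \vee \cdots \vee \dg d_n: n \in \omega\}.
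$$
By (G1) and (G3), we obtain a standard ruler with $\dg d_0 \prec \dg d_1 \prec \cdots$.

Given rulers $L$ and $L^*$ and three triples defining sets $N_0$, $N_1$ and $N_2$, consider the relation which holds of $(\dg x, \dg y) \in L \times L^*$ when
$$
(\exists \dg u \in N_0)(\exists \dg v \in N_1)(\dg u \leq \dg x \ \&\ \dg v \leq \dg y \ \&\ \dg u \vee \dg v \in N_2).
$$
We call such relations \emph{coded}.

\begin{lemma}\label{lem:finite}
For any rulers $L$ and $L^*$, every finite subset of $L \times L^*$ is a coded relation.
\end{lemma}

\begin{proof}
List the pairs as $(\dg x_i, \dg y_i)$, $i < k$. By Lemmas \ref{lem:split} and \ref{lem:open}(1), there are $H_i \leq_T X_i$, $H_i^* \leq_T Y_i$ and $V \leq_T A$ which together form a $4$-generic tuple. By Lemma \ref{lem:SW}, there are parameters defining the antichains
$$
N_0 = \{\dg h_i: i < k\}, \qquad N_1 = \{\dg h_i^*: i < k\}, \qquad N_2 = \{\dg h_i \vee \dg h_i^*: i < k\}.
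$$
By (R1), $\dg x_i$ is the only member of $L$ above $\dg h_i$, and $\dg y_i$ is the only member of $L^*$ above $\dg h_i^*$. By genericity, $\dg h_i \vee \dg h_j^* \in N_2$ if and only if $i = j$. So these parameters code the given relation.
\end{proof}

For $\dg x \in L$ and $\dg y \in L^*$, write $(L,\dg x) \sim (L^*,\dg y)$ if some coded relation is an order isomorphism between the initial segments ending at $\dg x$ and at $\dg y$. A ruler $L$ is standard if and only if, for every $\dg x \in L$ and every ruler $L^*$, we have $(L,\dg x) \sim (L^*,\dg y)$ for some $\dg y \in L^*$. The forward direction holds by Lemma \ref{lem:finite}, since every ruler begins with a copy of $\omega$. For the converse, take $L^*$ to be standard. So standardness is definable.

The pairs $(L,\dg x)$ with $L$ standard, taken modulo $\sim$, form a copy of $(\omega,<)$. By Lemma \ref{lem:finite} we can quantify over finite functions on this copy. So addition and multiplication are definable from their recursion equations, and $(\omega,+,\times)$ is interpreted without parameters.

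\subsection{Recognizing degrees}

A \emph{ruled code} is a code, in the sense of (C1--3), whose sequence $(\dg d_n)$ is the increasing enumeration of a standard ruler. It is specified by finitely many degrees. Being a ruled code, being a ruled code below $\dg y$, and membership of a number in the coded set are all definable. The parameters of the ruler need not be below $\dg y$. Let $\C(\dg y)$ be the family of all sets $S$ such that $S \oplus \overline{S}$ has a ruled code below $\dg y$.

\begin{lemma}\label{lem:family}
Every member of $\C(\dg y)$ is recursive in $Y''$. If $\dg y \neq \dg 0$, then $Y$ is Turing equivalent to the join of four members of $\C(\dg y)$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:code}(1). For the second, by (A1) it suffices to show that $S \in \C(\dg y)$ whenever $(S,U)$ is $4$-generic and recursive in $Y$. Split $U$ into columns $Q$, $D_n$, $D_n^*$ ($n \in \omega$) and $V$. Lemma \ref{lem:code}(2) gives a code for $S \oplus \overline{S}$ below $\dg y$ with sequence $(\dg d_n)$. We saw above that this sequence enumerates a standard ruler.
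\end{proof}

A \emph{name} for a set $X$ consists of ruled codes for four sets and an index of a reduction of $X$ to their join. By Lemma \ref{lem:family}, every $X \leq_T A$ has a name, though other sets may have names too. Any arithmetical statement about named sets translates into a first-order statement about their names. In particular we can quantify over the sets recursive in a named set, and we can express $4$-genericity and closedness.

Let $A^*$ be a named set and let $X \leq_T A^*$. Define $\iota_{A^*}(X)$ to be the least upper bound in $\cone{\dg a}$, if it exists, of
\begin{equation}\label{eq:iota}
\{\dg y \leq \dg a: (\exists H \leq_T X)(H \text{ is closed in } A^* \ \&\ (\forall S \in \C(\dg y))\, S \leq_T H'')\}.
\end{equation}
This is a first-order definition in the names of $A^*$ and $X$.

\begin{lemma}\label{lem:iota}
If $A^* \equiv_T A$, then $\iota_{A^*}(X) = \deg X$ for all $X \leq_T A^*$.
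\end{lemma}

\begin{proof}
Suppose that $\dg y$ is in the set \eqref{eq:iota}, with witness $H$. Then $Y \leq_T H''$ by Lemma \ref{lem:family}. Since $Y \leq_T A^*$ and $H$ is closed in $A^*$, we get $Y \leq_T H \leq_T X$. So $\deg X$ is an upper bound, and we are done if $X$ is recursive. Otherwise (A1) gives $X \equiv_T H_0 \oplus H_1$ with each $H_i$ closed in $G$, and hence in $A^*$. By Lemma \ref{lem:family}, both $\dg h_0$ and $\dg h_1$ are in \eqref{eq:iota}. So $\deg X$ is the least upper bound.
\end{proof}

Call a named set $A^*$ \emph{correct} if it is Turing equivalent to a join of two $4$-generic sets, and $\iota_{A^*}$ is defined on all $X \leq_T A^*$ and induces an isomorphism from $\cone{\deg A^*}$ onto $\cone{\dg a}$. This is again a first-order condition on a name.

\begin{lemma}\label{lem:correct}
A named set $A^*$ is correct if and only if $A^* \equiv_T A$.
\end{lemma}

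\begin{proof}
If $A^* \equiv_T A$, then $A^*$ is correct by (A1) and Lemma \ref{lem:iota}. Conversely, let $A^* \equiv_T H_0 \oplus H_1$ be correct, with $H_0$ and $H_1$ both $4$-generic. By (A3), $\dg h_i \leq \iota_{A^*}(H_i) \leq \dg a$ for $i < 2$. So $A^* \leq_T A \leq_T G$, and Theorem \ref{thm:main}(1) gives $A^* \equiv_T A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biint}]
By Lemma \ref{lem:correct}, a named set $X$ is recursive in $A$ if and only if it is recursive in some correct $A^*$. The names of such sets, modulo naming the same set, interpret the second sort of $\N_{\dg a}$. By Lemma \ref{lem:iota}, $\deg X = \dg x$ if and only if $\iota_{A^*}(X) = \dg x$ for some correct $A^*$. So the map $X \mapsto \deg X$ is definable. This map is the isomorphism from the twice interpreted copy of $\cone{\dg a}$ to $\cone{\dg a}$ itself.

For the other composition, note that a finite sequence of sets in $\N_{\dg a}$ is coded by a single set in $\N_{\dg a}$. So the relation ``$\deg X$ is the $n$-th element of the standard ruler with the given parameters'' is definable in $\N_{\dg a}$. Hence so is the isomorphism from the twice interpreted copy of $\N_{\dg a}$ to $\N_{\dg a}$, first on numbers and then on sets.
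\end{proof}

\section{Remarks}\label{s:remarks}

Let $\mathcal{G}$ be the partial order of all degrees which are bounded by some $4$-generic degree. An isomorphism between downward closed sets of degrees restricts to isomorphisms between lower cones. So Theorem \ref{thm:main}(2) has the following consequence.

\begin{corollary}
Every isomorphism between downward closed subsets of $\mathcal{G}$ is the identity. In particular $\mathcal{G}$ is rigid, and two $4$-generic sets have isomorphic lower cones if and only if they are Turing equivalent.
\end{corollary}

Thus the lower cones of distinct arithmetically generic degrees, which are elementarily equivalent by \cite{Shore.generic}, are never isomorphic. This cannot be detected by invariants which depend only on the double jump. If $G$ is $4$-generic then so is $G \sd \emptyset'$, and the two sets have different degrees although their jumps have the same degree.

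Theorem \ref{thm:biint} gives a complete description of the definable relations.

\begin{corollary}\label{cor:definable}
Let $\dg a$ and $\dg b$ be nonzero members of $\mathcal{G}$.
\begin{enumerate}
\item A relation $R$ on $\cone{\dg a}$ is definable without parameters if and only if the relation $R(\deg X_1, \ldots, \deg X_k)$ on sets is definable without parameters in $\N_{\dg a}$.
\item Every arithmetical relation on sets which is invariant under $\equiv_T$ induces a relation on $\cone{\dg a}$ which is definable without parameters, by a formula independent of $\dg a$.
\item $\cone{\dg a}$ and $\cone{\dg b}$ are elementarily equivalent if and only if $\N_{\dg a}$ and $\N_{\dg b}$ are.
\end{enumerate}
\end{corollary}

\begin{proof}
Translate formulas through the two interpretations, which do not depend on $\dg a$, and use the definable map $X \mapsto \deg X$.
\end{proof}

For each $n \geq 1$, part (2) applies to the relations ``$\dg x \leq \dg y^{(n)}$'' and ``some set of degree $\dg x$ is properly $\Sigma^0_n$ in $\dg y$''. It also applies to the class of $n$-generic degrees and to the class $GL_n$ of degrees with $\dg x^{(n)} = (\dg x \vee \dg 0')^{(n-1)}$. So the hierarchies which Jockusch \cite{Jockusch} and Wang \cite{Wang} found below a sufficiently generic degree can all be recovered from the ordering of the cone, even though the cone does not contain the jump of any of its members.

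Our method does not reach all $2$-generics. If $G \leq_T \emptyset''$, then the only sets closed in $G$ are those of degree $\dg g$. For $1$-generics even the splitting into two generics can fail, since a $1$-generic degree may bound a minimal degree \cite{CD, Kumabe}.

\begin{question}
Is the lower cone of every $2$-generic degree rigid? Can two distinct $2$-generic degrees have isomorphic lower cones?
\end{question}

Many properties of generic degrees have counterparts for random degrees \cite{BDL}. We do not know an analog of (A1) for measure, and so we leave the following open.

\begin{question}
Is $\cone{\dg a}$ rigid for almost every degree $\dg a$? Is a sufficiently random degree determined, among such degrees, by its lower cone?
\end{question}

\end{document}
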